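\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LIS}{\mathsf{LIS}}

\title{Maximum Clique in Polygon Visibility Graphs\\ without the Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum clique in the visibility graph of a simple polygon can be found in polynomial time if the polygon, or the order of its vertices along the boundary, is supplied. Whether the graph alone suffices is an open problem recorded by Ghosh and Goswami and discussed earlier by Spinrad. We show that it does. All our algorithms are deterministic and allow vertex weights.

\begin{description}
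\item[Visibility Graphs:] Given only the adjacency matrix of the visibility graph of a simple polygon, we find a maximum clique in $O(n^{11})$ time.

\item[Clique-Extendible Graphs:] Given a graph that has a $k$-clique-extendible ordering, but not the ordering, we find a maximum clique in $O(n^{3k-2})$ time. For $k\ge3$ such orderings are NP-hard to find, and the earlier algorithm needs one as input. The exponent must be linear in $k$ under the Exponential Time Hypothesis.

\item[Robust Algorithms:] For visibility graphs, and for every fixed $k$, we also give a polynomial-time algorithm that accepts an arbitrary graph. It either returns a maximum clique or correctly reports that the graph is outside the class.
\end{description}

We start from the \emph{stitching elements} that Karthik C.~S. and Rahul used for range longest increasing subsequence queries: one known element of an optimal solution splits the problem into independent parts. We show that a bounded number of consecutive vertices of a maximal clique do the same, and that the parts can be recognized without knowing the order.
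\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon with $n$ vertices, regarded as a closed region. Two vertices \emph{see} each other if the segment joining them is contained in $P$. The \emph{visibility graph} of $P$ has an edge for every such pair. We allow collinear vertices.

In the \emph{maximum clique} problem, the input is the adjacency matrix of a graph $G=(V,E)$ with $n$ vertices and a weight $w(v)\ge0$ for each vertex. The task is to report a clique of largest total weight. We charge unit time for adding or comparing weights.

The known algorithms for visibility graphs are dynamic programs that follow the boundary of the polygon, so they must be told the order of the vertices. This paper is about what can be done when the order is hidden. Three facts put the question in context.
\begin{itemize}
\item No polynomial-time method is known for recovering a polygon, or its boundary order, from the visibility graph. For the closely related triangle-extendible graphs, defined below, recovering a suitable order is NP-hard~\cite{FNR21}.
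\item A hidden representation need not make the problem hard. Unit disk graphs are NP-hard to recognize, yet Raghavan and Spinrad~\cite{RS03} find a maximum clique in them without the disks.
\item Algorithms for perfect graphs, or for graphs with few maximal cliques, are not enough. For example, a join of $5$-cycles is triangle-extendible, is not perfect, and has $5^{n/5}$ maximal cliques.
\end{itemize}

\paragraph{Vanilla Problem: Comparability graphs.}
Given numbers $a_1,\dots,a_n$, join $i<j$ whenever $a_i<a_j$. The cliques of this graph are the increasing subsequences, so maximum clique contains the longest increasing subsequence ($\LIS$) problem. The graph is a comparability graph, and for such graphs hiding the order does no harm. One computes a transitive orientation and then a heaviest path~\cite{Gol80}. For the three problems below, we have to work without ever finding an order.

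\paragraph{Problem-I: Visibility graphs.}
If the polygon is given, a maximum clique can be found in $O(n^3)$ time~\cite{ES00}. If the graph is given with its boundary cycle, $O(n^2|E|)$ time suffices~\cite{GSBG07}. Spinrad~\cite{Spi03} discussed approaches to the case in which only the graph is given. Ghosh and Goswami~\cite[Section~4.7]{GG13} list this case as Open Problem~38 (in the arXiv numbering) and note that it is not known to be NP-hard. Our main result settles it.

\begin{theorem}\label{thm:vis}
Given the adjacency matrix of the visibility graph of a simple polygon, a maximum clique can be computed deterministically in $O(n^{11})$ time.
\end{theorem}

\paragraph{Problem-II: Clique-extendible graphs.}
Fix $k\ge2$. A linear order on $V$ is \emph{$k$-clique-extendible} if, for all $v_0<v_1<\dots<v_k$ such that $\{v_0,\dots,v_{k-1}\}$ and $\{v_1,\dots,v_k\}$ are cliques, $v_0$ is adjacent to $v_k$. A graph is $k$-clique-extendible if it has such an order.

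For $k=2$ these are the comparability graphs. For $k=3$ they are the \emph{triangle-extendible} graphs, which Spinrad~\cite{Spi03} considered in connection with Problem-I. Hamburger, McConnell, P\'or, Spinrad and Xu~\cite{HMPSX18} find a maximum clique in $n^{O(k)}$ time when the order is given. Francis, Neogi and Raman~\cite{FNR21} showed that recognizing these graphs is NP-hard for every fixed $k\ge3$. To our knowledge, no polynomial-time algorithm without the order was known for any $k\ge3$.

\begin{theorem}\label{thm:ce}
For every fixed $k\ge2$, given the adjacency matrix of a $k$-clique-extendible graph, a maximum clique can be computed deterministically in $O(n^{3k-2})$ time. For triangle-extendible graphs the bound is $O(n^7)$.
\end{theorem}

\paragraph{Problem-III: Robust algorithms.}
Theorems~\ref{thm:vis} and~\ref{thm:ce} rely on a promise about the input that we cannot check. A \emph{robust} algorithm~\cite{RS03} needs no promise. On every input it either solves the problem or correctly reports that the input is outside the class. We give one for a class that contains both of the previous ones.

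\begin{definition}\label{def:ext}
Let $r\ge1$, and place the vertices of $G$ at distinct points of a circle. Any two vertices $u,v$ cut the circle into two open arcs. The placement is \emph{$r$-extendible} if the following holds for all distinct $u,v$.
\begin{quote}
\textup{(E)} If $u$ and $v$ are adjacent to every vertex of a clique that has at least $r$ vertices on each of the two arcs, then $u$ is adjacent to $v$.
\end{quote}
A graph is $r$-extendible if it has such a placement.
\end{definition}

Wrapping a $k$-clique-extendible order around a circle gives a $(k-1)$-extendible placement. Visibility graphs are $2$-extendible (Lemma~\ref{lem:polygon}).

\begin{theorem}\label{thm:robust}
There is a deterministic algorithm that, given $r$ and an arbitrary graph $G$, runs in $n^{O(r)}$ time and either returns a maximum clique of $G$ or correctly reports that $G$ is not $r$-extendible. In particular, maximum clique has a robust polynomial-time algorithm on visibility graphs, and on $k$-clique-extendible graphs for every fixed $k$.
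\end{theorem}

Table~\ref{tab:results} places these results next to the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Class & Input & Time & Reference\\ \hline\hline
Visibility graphs & polygon & $O(n^3)$ & \cite{ES00}\\
 & graph and boundary cycle & $O(n^2|E|)$ & \cite{GSBG07}\\
 & graph only & $O(n^{11})$ & Theorem~\ref{thm:vis}\\
 & any graph (robust) & $n^{O(1)}$ & Theorem~\ref{thm:robust}\\ \hline
$k$-clique-extendible & graph and order & $n^{O(k)}$ & \cite{HMPSX18}\\
 & graph only & $O(n^{3k-2})$ & Theorem~\ref{thm:ce}\\
 & any graph (robust) & $n^{O(k)}$ & Theorem~\ref{thm:robust}\\ \hline
\end{tabular}
\caption{Maximum clique with and without a representation of the graph.}
\label{tab:results}
\end{table}

\subsection{Related Works}

\paragraph{Range $\LIS$.}
Karthik C.~S. and Rahul~\cite{KR26} report the $\LIS$ inside each of many query rectangles. They treat short and long solutions separately. For a long solution, they observe that one of its elements, a \emph{stitching element}, decomposes the problem in two, and they find such an element by random sampling. We borrow the stitching idea. We do not need the sampling, since we can afford to try all sets of bounded size.

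\paragraph{Dynamic programming over components.}
Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM99} find a maximum independent set in an asteroidal triple-free graph by dynamic programming over the pieces left after deleting neighborhoods of vertices. Our recurrence, read in the complement graph, is of the same kind. Restricting a dynamic program to a polynomial family of vertex sets is also the basis of the potential maximal clique method~\cite{BT01,FV10}. What is new here is the proof that a suitable family exists for the classes above, and the way the answer is certified.

\paragraph{Ordered visibility graphs.}
Davies, Krawczyk, McCarty and Walczak~\cite{DKMW23} compute the clique number for a generalization of visibility graphs, again with the order as part of the input. The crossing property behind Lemma~\ref{lem:polygon} appears in their work in greater generality. We include a direct proof for polygons.

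\subsection{Our first technique: Stitching with a few vertices}

\paragraph{Idea-1: Stitching sets.}
View a sequence as points in the plane, and let $p$ belong to an $\LIS$. The other usable points lie south-west or north-east of $p$, and every point of the first kind is compatible with every point of the second. The two sides can therefore be solved independently.

One vertex is not enough in a polygon. Two vertices on opposite sides of $p$ may both see $p$ and still be hidden from each other. Take instead four consecutive vertices $a,b,c,d$ of a \emph{maximal} clique. A vertex between $b$ and $c$ that sees all four would see the whole clique, so there is no such vertex. Every remaining candidate lies before $b$ or after $c$, and $b,c$ form one of the two pairs required by~(E). Two such groups of four vertices cut a piece out of the problem.

\paragraph{Idea-2: Recognizing the sides.}
In~\cite{KR26} the two sides are read off from coordinates. We cannot tell on which side a vertex lies. However, the sides are completely joined to each other, so each connected component of the \emph{complement} graph lies within one side. We call these components \emph{blocks}. They can be computed from the adjacency matrix, and we solve them one at a time without deciding which belong together.

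\subsection{Our second technique: Dynamic programming over blocks}

Choosing a vertex and recursing on the blocks of its neighborhood can create exponentially many subproblems. We keep only the blocks of common neighborhoods of small cliques and discard the rest. By the first technique, nothing is discarded when the vertices of an optimal clique are chosen in their hidden order.

\subsection{Our third technique: Certifying the answer}

A robust algorithm has to justify what it discards. Small cliques are checked by enumeration. Every large clique contains a \emph{window} of $4r$ vertices, and we mark the windows one by one. A window is marked either because it splits the problem into solved blocks, or because every unexamined clique containing it can be enlarged. The hidden order guarantees that some window can always be marked. This greedy process is in the spirit of the edge elimination scheme of~\cite{RS03}.

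\paragraph{Organization of the paper.}
Sections~\ref{sec:first}, \ref{sec:second} and~\ref{sec:third} develop the three techniques. Section~\ref{sec:together} treats polygons and derives Theorems~\ref{thm:vis}--\ref{thm:robust}. Section~\ref{sec:lower} explains why the dependence on $k$ is needed, and Section~\ref{sec:open} lists open questions.

\section{First technique: Stitching with a few vertices}\label{sec:first}

For $K\subseteq V$, let $N(K)$ be the set of vertices outside $K$ that are adjacent to \emph{every} vertex of $K$. Thus $N(\emptyset)=V$, and we write $N(v)$ for $N(\{v\})$. Two disjoint sets are \emph{complete} to each other if all edges between them are present. The \emph{blocks} of $U\subseteq V$ are the vertex sets of the connected components of the complement of $G[U]$. The empty set is a clique and has no blocks.

\begin{observation}\label{obs:blocks}
Let $U'\subseteq U\subseteq V$.
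\begin{enumerate}
\item[(i)] Distinct blocks of $U$ are complete to each other.
\item[(ii)] If $U'$ is complete to $U\setminus U'$, then every block of $U'$ is a block of $U$.
\item[(iii)] A block of $U$ that is contained in $U'$ is a block of $U'$.
\item[(iv)] If $C$ is a block of $N(K)$ and $T\subseteq C$, then every block of $C\cap N(T)$ is a block of $N(K\cup T)$.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (i)--(iii) follow from the definition of a connected component. For (iv), note that $N(K\cup T)=N(K)\cap N(T)$. By (i), $C\cap N(T)$ is complete to the rest of this set, so (ii) applies.
\end{proof}

\begin{definition}[Stitchable clique]
Let $\F_m$ be the family of all blocks of all sets $N(Z)$, where $Z$ is a clique with $|Z|\le m$. A clique $Q$ is \emph{$m$-stitchable} if it can be listed as $q_1,\dots,q_t$ so that, for every $0\le j\le t$, all blocks of $N(\{q_1,\dots,q_j\})$ belong to $\F_m$.
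\end{definition}

The family $\F_m$ depends only on the graph. This section proves the following theorem.

\begin{theorem}\label{thm:stitch}
Let $Q$ be a maximal clique of $G$.
\begin{enumerate}
\item[(a)] If $G$ is $k$-clique-extendible, then $Q$ is $(3k-5)$-stitchable.
\item[(b)] If $G$ is $r$-extendible, then $Q$ is $(6r-4)$-stitchable.
\end{enumerate}
\end{theorem}

\subsection{Linear orders}

\begin{proof}[Proof of Theorem~\ref{thm:stitch}(a)]
Fix a $k$-clique-extendible order and put $r=k-1$, so that $3k-5=3r-2$. The definition says that two vertices are adjacent whenever an $r$-vertex clique of common neighbors lies between them.

List $Q$ as $q_1<\dots<q_t$ and let $K=\{q_1,\dots,q_j\}$. If $j\le3r-2$, the blocks of $N(K)$ are in $\F_{3r-2}$ by definition. Otherwise, let $Z=\{z_1<\dots<z_{3r-2}\}$ consist of the last $3r-2$ vertices of $K$. Then $N(K)\subseteq N(Z)$.

\emph{Every $x\in N(K)$ satisfies $x>z_{2r-1}$.} Suppose that $x<z_{2r-1}$. Then $x\notin Q$, and the $r$ vertices $z_{2r-1},\dots,z_{3r-2}$ lie between $x$ and each $q_i$ with $i>j$. So $x$ is adjacent to all of $Q$, contrary to maximality.

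\emph{Every $u\in N(Z)\setminus N(K)$ satisfies $u<z_r$.} Suppose that $u>z_r$. Then $u\notin K$, and $z_1,\dots,z_r$ lie between each vertex of $K\setminus Z$ and $u$. So $u\in N(K)$, a contradiction.

For any such $u$ and $x$, the $r$ vertices $z_r,\dots,z_{2r-1}$ are common neighbors lying between them. Hence $N(K)$ is complete to $N(Z)\setminus N(K)$. By Observation~\ref{obs:blocks}(ii), every block of $N(K)$ is a block of $N(Z)$.
\end{proof}

\subsection{Circular orders}

Fix an $r$-extendible placement. Arcs are open unless stated otherwise. We first show that membership in $N(K)$ is decided locally.

\begin{lemma}\label{lem:local}
Let $K$ be a clique and let $u\notin K$. Suppose that $u$ is adjacent to the first $r$ vertices of $K$ clockwise from $u$ and to the first $r$ vertices of $K$ counterclockwise from $u$ (to all of $K$ if $|K|\le2r$). Then $u\in N(K)$.
\end{lemma}
\begin{proof}
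Assume $|K|>2r$, and let $X$ consist of these $2r$ vertices. Any $x\in K\setminus X$ is adjacent to all of $X$, and each arc between $u$ and $x$ contains $r$ vertices of $X$. By (E), $u$ is adjacent to $x$.
\end{proof}

Next, a block that is spread over only a few vertices of $K$ has a short description.

\begin{lemma}\label{lem:short}
Let $K$ be a clique and let $A$ be an arc with $|K\cap A|\le d$. Every block $C$ of $N(K)$ with $C\subseteq A$ belongs to $\F_{d+4r-2}$.
\end{lemma}
\begin{proof}
If $|K\setminus A|\le4r-2$, then $|K|\le d+4r-2$ and there is nothing to prove. Otherwise, let $z_1,\dots,z_{2r-1}$ be the first vertices of $K$ met on leaving $A$ clockwise, and let $y_1,\dots,y_{2r-1}$ be the first met on leaving $A$ counterclockwise. These vertices are distinct. Let $Z$ consist of them together with $K\cap A$. Then $|Z|\le d+4r-2$ and $C\subseteq N(Z)$. By Observation~\ref{obs:blocks}(ii), it suffices to show that every $u\in N(Z)\setminus C$ is adjacent to every $x\in C$.

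This holds for $u\in K$ because $C\subseteq N(K)$. It holds for $u\in N(K)$ because $C$ is a block of $N(K)$. So assume $u\notin K\cup N(K)$.

Suppose that $u$ lies on the arc from $y_r$ to $z_r$ that contains $A$. Then the first $r$ vertices of $K$ in either direction from $u$ belong to $Z$, and Lemma~\ref{lem:local} gives $u\in N(K)$, a contradiction. So $u$ lies outside that arc. One arc between $x$ and $u$ therefore contains $z_1,\dots,z_r$, and the other contains $y_1,\dots,y_r$. Applying (E) to the clique $Z$ shows that $u$ is adjacent to $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stitch}(b)]
List $Q$ clockwise as $q_1,\dots,q_t$ and let $K=\{q_1,\dots,q_j\}$. If $j<2r$, then $|K|\le6r-4$ and we are done. Otherwise, let $A$ be the arc that runs clockwise from $q_{j-r+1}$ to $q_r$. It contains exactly $2r-2$ vertices of $K$.

Suppose that some $x\in N(K)$ lies outside $A$. Then $x$ lies strictly between $q_i$ and $q_{i+1}$ for some $r\le i\le j-r$, so $x\notin Q$. The first $r$ vertices of $Q$ in either direction from $x$ belong to $K$. Lemma~\ref{lem:local} gives $x\in N(Q)$, contrary to maximality.

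Hence $N(K)\subseteq A$. By Lemma~\ref{lem:short} with $d=2r-2$, all blocks of $N(K)$ belong to $\F_{6r-4}$.
\end{proof}

\section{Second technique: Dynamic programming over blocks}\label{sec:second}

The algorithm of this section makes no assumption on the graph.

\begin{theorem}\label{thm:dp}
For every fixed $m\ge1$, there is a deterministic $O(n^{m+3})$-time algorithm that returns a clique of $G$ whose weight is at least that of every $m$-stitchable clique.
\end{theorem}

\paragraph{Building the family.}
Enumerate the cliques $Z$ with $|Z|\le m$, and compute the blocks of each $N(Z)$ by a graph search in the complement. Store the blocks, as sorted vertex lists, in a trie. Vertices are sorted by their indices in the adjacency matrix.

\paragraph{The recurrence.}
Process the sets $C\in\F_m$ in order of increasing size and compute
\begin{equation}\label{eq:dp}
f(C)=\max_{v\in C}\Bigl(w(v)+\sum_{\substack{D\text{ a block of }C\cap N(v)\\ D\in\F_m}}f(D)\Bigr).
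\end{equation}
Every set $D$ on the right is smaller than $C$, since it does not contain $v$. The blocks of $V=N(\emptyset)$ belong to $\F_m$, and the value returned is the sum of $f$ over these blocks.

By induction and Observation~\ref{obs:blocks}(i), $f(C)$ is the weight of a clique contained in $C$. For the same reason, the value returned is the weight of a clique of $G$. We recover this clique by storing a maximizing vertex for each $C$.

\begin{lemma}\label{lem:dp}
Let $q_1,\dots,q_t$ be a listing that shows $Q$ to be $m$-stitchable, and put $K_j=\{q_1,\dots,q_j\}$. For every $j$ and every block $C$ of $N(K_j)$, we have $f(C)\ge w(Q\cap C)$.
\end{lemma}
\begin{proof}
We use induction on $|C|$, for all $j$ at once. Weights are nonnegative, so we may assume $Q\cap C\ne\emptyset$. Let $i$ be the smallest index with $q_i\in C$. Then $i>j$.

The vertices $q_{j+1},\dots,q_{i-1}$ lie in $N(K_j)\setminus C$, so they are adjacent to all of $C$. Thus $C\subseteq N(K_{i-1})\subseteq N(K_j)$, and $C$ is a block of $N(K_{i-1})$ by Observation~\ref{obs:blocks}(iii). By Observation~\ref{obs:blocks}(iv), every block $D$ of $C\cap N(q_i)$ is a block of $N(K_i)$. Therefore $D\in\F_m$, and $f(D)\ge w(Q\cap D)$ by induction.

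These blocks together contain $(Q\cap C)\setminus\{q_i\}$. Taking $v=q_i$ in~\eqref{eq:dp} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in $O(n^{m+3})$ time.
\end{lemma}
\begin{proof}
There are $O(n^m)$ cliques $Z$, and the blocks of one $N(Z)$ take $O(n^2)$ time to compute and store. These blocks are disjoint, so $\sum_{C\in\F_m}|C|=O(n^{m+1})$. This bounds the number of pairs $(C,v)$ in~\eqref{eq:dp}. For each pair, computing the blocks of $C\cap N(v)$ and looking them up takes $O(n^2)$ time.
\end{proof}

Summing Lemma~\ref{lem:dp} with $j=0$ over the blocks of $V$ shows that the value returned is at least $w(Q)$. With Lemma~\ref{lem:time}, this proves Theorem~\ref{thm:dp}.

\section{Third technique: Certifying the answer}\label{sec:third}

The algorithm of this section declares some members of $\F_{8r}$ \emph{solved}, and it stores a clique $S(C)\subseteq C$ for each of them.

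\begin{theorem}\label{thm:cert}
The algorithm below runs in $n^{O(r)}$ time and has the following properties.
\begin{enumerate}
\item[(a)] On every graph, if $C$ is declared solved, then $S(C)$ is a maximum clique of $G[C]$.
\item[(b)] If $G$ is $r$-extendible, then every block of $V$ is declared solved.
\end{enumerate}
\end{theorem}

\subsection{Marking windows}

Process the sets $C\in\F_{8r}$ in order of increasing size. For the current set $C$, do the following.

\paragraph{Small cliques.}
By enumeration, initialize $S(C)$ to a heaviest clique in $C$ with fewer than $4r$ vertices.

\paragraph{Large cliques.}
A \emph{window} is a clique $T\subseteq C$ with exactly $4r$ vertices. Initially, all windows of $C$ are unmarked. For an unmarked window $T$, define
\[
W(T)=\{x\in C\cap N(T): \ T\cup\{x\}\text{ contains no marked window}\}.
\]
This set shrinks as more windows are marked. Apply the following two rules to unmarked windows $T$, in any order, for as long as possible.
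\begin{description}
\item[Rule 1 (stitch).] Suppose that every block $D$ of $C\cap N(T)$ has been declared solved. Replace $S(C)$ by the clique $T\cup\bigcup_D S(D)$ if this clique is heavier, and mark $T$.
\item[Rule 2 (discard).] Suppose that some $u\in(C\cap N(T))\setminus W(T)$ is adjacent to every vertex of $W(T)$. Mark $T$.
\end{description}
If all windows are marked at the end, declare $C$ solved. Otherwise, leave it unsolved and go on to the next set.

\paragraph{Running time.}
The family $\F_{8r}$ has $O(n^{8r+1})$ members. For each member there are at most $n^{4r}$ markings. Each marking is found by testing at most $n^{4r}$ windows in polynomial time each. The total is $n^{16r+O(1)}$.

\subsection{Solved sets are solved correctly}

\begin{proof}[Proof of Theorem~\ref{thm:cert}(a)]
We use induction on $|C|$. The set $S(C)$ is always a clique, by Observation~\ref{obs:blocks}(i). Since weights are nonnegative, $G[C]$ has a maximum clique $Q$ that is also maximal in $G[C]$. If $|Q|<4r$, then $w(S(C))\ge w(Q)$ from the start.

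Otherwise, let $T$ be the first window contained in $Q$ to be marked. Just before $T$ is marked, we have $Q\setminus T\subseteq W(T)$. If Rule~2 were used, its vertex $u$ would lie in $C\setminus Q$ and be adjacent to all of $Q$, contrary to maximality. So Rule~1 is used. The blocks $D$ of $C\cap N(T)$ partition a superset of $Q\setminus T$, and $w(S(D))\ge w(Q\cap D)$ by induction. Hence $w(S(C))\ge w(Q)$.
\end{proof}

\subsection{The marking does not get stuck}

Fix an $r$-extendible placement, which is used only in the analysis. We must handle all maximal cliques of a subproblem, including those that interleave with the vertices chosen earlier. The next definition limits this interleaving.

\begin{definition}[Tame set]
A set $C$ is \emph{tame} if it is a block of $N(K)$ for a clique $K$ such that either $K=\emptyset$, or there is an arc $A\supseteq C$ with $|K\cap A|\le4r$ and $|K\setminus A|\ge r$.
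\end{definition}

By Lemma~\ref{lem:short}, every tame set belongs to $\F_{8r}$. The blocks of $V$ are tame, so Theorem~\ref{thm:cert}(b) follows from the next lemma.

\begin{lemma}\label{lem:tame}
Every tame set is declared solved.
\end{lemma}
\begin{proof}
We use induction on $|C|$. Let $K$, and $A$ if $K\ne\emptyset$, be as in the definition. Choose a point $p$ of the circle that is not a vertex. If $K=\emptyset$, any such point will do. Otherwise, choose $p\in A$ so that each of the two arcs $A_1,A_2$ of $A\setminus\{p\}$ contains at most $2r$ vertices of $K$. Order the vertices clockwise starting from $p$, and write $\prec$ for this order.

The \emph{middle} of a window $\{t_1\prec\dots\prec t_{4r}\}$ is the set of all $x\in C$ with $t_{2r}\prec x\prec t_{2r+1}$. Suppose that the marking stops while some window is unmarked. Let $T=\{t_1\prec\dots\prec t_{4r}\}$ be an unmarked window whose middle is as large as possible. We show that a rule applies to $T$, which is a contradiction.

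\emph{First, $W(T)$ is contained in the middle of $T$.} Let $x\in C\cap N(T)$ satisfy $x\prec t_{2r}$. Then $(T\setminus\{t_{2r}\})\cup\{x\}$ is a window, and its middle contains both $t_{2r}$ and the middle of $T$. By the choice of $T$, this window is marked, so $x\notin W(T)$. The case $t_{2r+1}\prec x$ is symmetric.

Let $B$ be the closed arc that runs clockwise from $t_{3r}$ through $p$ to $t_{r+1}$. It contains $2r+2$ vertices of $T$, and the other $2r-2$ lie outside it.

\emph{Case 1: some $u\in C\cap N(T)$ lies in $B$.} Then $u\prec t_{r+1}$ or $t_{3r}\prec u$. So $u$ is not in the middle of $T$, and $u\notin W(T)$. For any $x\in W(T)$, one arc between $u$ and $x$ contains $t_{r+1},\dots,t_{2r}$, and the other contains $t_{2r+1},\dots,t_{3r}$. Applying (E) to $T$ shows that $u$ is adjacent to $x$. Hence Rule~2 applies.

\emph{Case 2: $C\cap N(T)$ is disjoint from $B$.} Let $D$ be any block of $C\cap N(T)$. The set $K\cup T$ is a clique, and $D$ is a block of $N(K\cup T)$ by Observation~\ref{obs:blocks}(iv). We claim that $D$ is tame.

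If $K=\emptyset$, the arc complementary to $B$ shows this. Assume $K\ne\emptyset$. Since $B$ contains $p$ and $p$ is an endpoint of $A_1$ and $A_2$, each set $A_i'=A_i\setminus B$ is an arc or is empty. Moreover, $C\cap N(T)\subseteq A_1'\cup A_2'$.

Take vertices $x\in A_1'$ and $y\in A_2'$ of $C\cap N(T)$. The arc between them that passes through $p$ contains $B$, and hence at least $r$ vertices of $T$. The other arc contains $K\setminus A$, and hence at least $r$ vertices of $K$. Applying (E) to $K\cup T$ shows that $x$ is adjacent to $y$.

It follows that $D$ lies in a single arc $A_i'$. This arc contains at most $2r+(2r-2)\le4r$ vertices of $K\cup T$, and the vertices of $K\setminus A$, at least $r$ in number, lie outside it. So $D$ is tame, as claimed.

Since $|D|<|C|$, the set $D$ was processed earlier, and it was declared solved by induction. This holds for every block $D$ of $C\cap N(T)$, so Rule~1 applies.
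\end{proof}

\section{Putting all the techniques together}\label{sec:together}

\subsection{Visibility graphs}

We use two standard facts about a simple polygon $P$.
\begin{itemize}
\item If $a,b,c,d$ occur in this order on the boundary, then every path in $P$ from $a$ to $c$ meets every path in $P$ from $b$ to $d$. This holds because $P$ is a closed topological disk.
\item The shortest path in $P$ between two points is unique, simple and polygonal~\cite{LP84}. Each bend is at a vertex $t$ of $P$. Near $t$, the exterior of $P$ lies inside the angle smaller than $\pi$ that is formed by the two segments of the path.
\end{itemize}

\begin{lemma}\label{lem:polygon}
Placing the vertices of a simple polygon on a circle in boundary order gives a $2$-extendible placement of its visibility graph.
\end{lemma}
\begin{proof}
Let $u$ and $v$ have two common neighbors on each of the two boundary chains between them. We show that the shortest path $\gamma$ from $u$ to $v$ has no bend, which means that $u$ sees $v$.

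Suppose that $\gamma$ bends at a vertex $t$. Let $b,c$ be two common neighbors on the chain that contains $t$, named so that $u,b,c,v$ occur in this order. Along this chain, $t$ comes before $c$ or after $b$. The two cases are exchanged by swapping $u$ with $v$ and $b$ with $c$. So assume that $u,t,c,v$ occur in this order. The segment $uc$ lies in $P$.

Let $\ell$ be the line through the segment of $\gamma$ that arrives at $t$. For small $\varepsilon>0$, start on the outgoing segment at distance $\varepsilon$ from $t$. Move along the circle of radius $\varepsilon$ around $t$, inside the angle smaller than $\pi$, until the boundary of $P$ is first reached at a point $t'$. Call this possibly one-point curve $\sigma_\varepsilon$. It lies in $P$. It also avoids $\ell$, because the exterior of $P$ occupies a positive angle between it and the incoming segment.

For small $\varepsilon$, the points $u,t',c,v$ occur in this order on the boundary. Therefore the path that runs from $t'$ along $\sigma_\varepsilon$ and then along $\gamma$ to $v$ meets the segment $uc$. Suppose it does so at a point $y$ of $\gamma$, which is then beyond $t$. The part of $\gamma$ from $u$ to $y$ is a shortest path, so it is the segment $uy$ and does not bend at $t$. This is a contradiction.

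Hence $\sigma_\varepsilon$ meets $uc$ for all small $\varepsilon$, and so $t$ lies on $uc$. The part of $\gamma$ from $u$ to $t$ is then the segment $ut$, which gives $uc\subseteq\ell$. But $\sigma_\varepsilon$ avoids $\ell$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vis}]
Some maximum clique is maximal. By Lemma~\ref{lem:polygon} and Theorem~\ref{thm:stitch}(b) with $r=2$, this clique is $8$-stitchable. Theorem~\ref{thm:dp} with $m=8$ finds a clique at least as heavy in $O(n^{11})$ time.
\end{proof}

\subsection{Clique-extendible graphs}

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
By Theorem~\ref{thm:stitch}(a), some maximum clique is $(3k-5)$-stitchable. Apply Theorem~\ref{thm:dp} with $m=3k-5$.
\end{proof}

\subsection{Robust algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Run the algorithm of Section~\ref{sec:third}. If every block $C$ of $V$ is declared solved, return the union of the cliques $S(C)$ over these blocks. It is a maximum clique by Observation~\ref{obs:blocks}(i) and Theorem~\ref{thm:cert}(a). Otherwise, report that $G$ is not $r$-extendible, which is correct by Theorem~\ref{thm:cert}(b). Take $r=2$ for visibility graphs and $r=k-1$ for $k$-clique-extendible graphs.
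\end{proof}

\section{Conditional Lower Bound}\label{sec:lower}

Francis, Neogi and Raman~\cite{FNR21} showed that maximum clique is W[1]-hard with respect to $k$, even when the order is given. The following standard argument, which we do not claim as new, shows that the exponents in Theorems~\ref{thm:ce} and~\ref{thm:robust} are optimal up to a constant factor.

Under the Exponential Time Hypothesis, there is no computable function $g$ for which one can decide in $g(h)\,n^{o(h)}$ time whether an $h$-partite graph has a clique on $h$ vertices~\cite[Chapter~14]{CFK15}. Such a graph has no clique on $h+1$ vertices, so every order of its vertices is $(h+1)$-clique-extendible. Under the same hypothesis, maximum clique in $k$-clique-extendible graphs therefore cannot be solved in $g(k)\,n^{o(k)}$ time.

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item The exponent $11$ is far from the cubic bound available when the polygon is given. How much of this gap is caused by not knowing the order?
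\item The robust algorithm is much slower than the algorithms that rely on a promise. Can it be made to match them?
\item Davies et al.~\cite{DKMW23} color a visibility graph with a number of colors bounded in terms of its clique number, using the boundary order. Can such a coloring be found in polynomial time from the graph alone?
\item Does the method extend to visibility graphs of polygons with a bounded number of holes?
\end{itemize}

\end{document}
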